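\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}

\title{Sharp thresholds for Ramsey goodness of trees in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\T(n,D)$ be the family of trees with $n$ edges and maximum degree at most $D$. Ara\'ujo, Moreira and Pavez-Sign\'e proved that $G(rn+s,p)\to(K_{r+1},\T(n,D))$ with high probability if $p\ge Cn^{-2/(r+2)}$ and $s\ge C'/p$, where $C$ and $C'$ depend on $r$ and $D$. We show that the threshold for $s$ has order
\[\max\Big\{p^{-1},\,n^{1-r}p^{-\binom{r+1}{2}}\Big\}\]
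in the whole range $p\ge Cn^{-2/(r+1)}$, which solves a problem of Moreira. For $n^{-2/(r+2)}\ll p\ll1$ we prove that the threshold is sharp and equals $(1+o(1))\log(r!)/p$, even when $D$ grows polynomially with $n$. For triangles we find the sharp threshold whenever $n^{-2/3}\log^5n\le p\ll1$. The sharp results rest on a stability theorem, whose proof replaces sparse regularity by a dense model of the red graph.
\end{abstract}

\section{Introduction}

For graphs $G$, $H_1$ and $H_2$, we write $G\to(H_1,H_2)$ if no blue-red colouring of $E(G)$ avoids both a blue $H_1$ and a red $H_2$. When $G$ is a random graph and $H_1=H_2$ is fixed, the threshold for this property is given by a theorem of R\"odl and Ruci\'nski~\cite{RR}. If one of the two graphs is allowed to grow with the host, then a second question arises: how many vertices does the host need? Letzter~\cite{Letzter} answered it asymptotically for two long paths. Here we consider a clique and a large tree.

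For complete hosts the answer is due to Chv\'atal~\cite{Chvatal}: if $T$ is a tree with $n$ edges, then $K_N\to(K_{r+1},T)$ exactly when $N>rn$. This result led Burr and Erd\H{o}s~\cite{BE} to the notion of \emph{Ramsey goodness}. For bounded degree trees, Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} extended it from cliques to graphs whose order is linear in $n$ (see Theorem~\ref{thm:MPY}).

The random version was introduced by Moreira~\cite{Moreira} for paths, and was extended to trees by Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP}. Let $\T(n,D)$ be the family of trees with $n$ edges and maximum degree at most $D$, and write $G\to(H,\T(n,D))$ if $G\to(H,T)$ for all $T\in\T(n,D)$. The main theorem of~\cite{AMP} states that, for fixed $r,D\ge2$, there are $C,C'>0$ such that $G(N,p)\to(K_{r+1},\T(n,D))$ with high probability whenever $p\ge Cn^{-2/(r+2)}$ and $N\ge rn+C'/p$. To discuss smaller $p$, we set
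\begin{equation}\label{eq:dt}
d=\min\Big\{np,\ n^rp^{\binom{r+1}{2}}\Big\}\qquad\text{and}\qquad t=\frac nd
\end{equation}
throughout the paper. Note that $t=1/p$ if and only if $p\ge n^{-2/(r+2)}$, and that $d\ge1$ if and only if $p\ge n^{-2/(r+1)}$. For $p\ll n^{-2/(r+1)}$, no $N=O(n)$ suffices~\cite{Moreira}. Between these two densities, the results of~\cite{Moreira,AMP} only place the required surplus $N-rn$ between $n/d$ and roughly $nd^{-1/r}$. Moreira~\cite[Section~5]{Moreira} posed the problem of closing this gap for paths, and asked whether the surplus has a sharp threshold. Our first theorem closes the gap for all bounded degree trees.

\begin{theorem}\label{thm:order}
For all $r,D\ge2$ there are $c,C>0$ such that, if $p\ge Cn^{-2/(r+1)}$, then
\[\lim_{n\to\infty}\P\Big(G(N,p)\to\big(K_{r+1},\T(n,D)\big)\Big)=\begin{cases}1&\text{if }N\ge rn+Ct,\\0&\text{if }N\le rn+ct.\end{cases}\]
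\end{theorem}

The $0$-statement uses Moreira's colourings, and the $1$-statement is a short deduction from the theorem of~\cite{MPY} and Janson's inequality. That deduction loses a large factor depending on $D$, and most of our work goes into finding the correct constant. In the range of $p$ treated in~\cite{AMP}, it is $\log(r!)$. All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:sharp}
For every $r\ge2$ and $\eps>0$ there is $C>0$ such that the following holds. If $p\ge Cn^{-2/(r+2)}$ and $2\le D\le(np/\log^{13}n)^{1/4}$, then
\[\lim_{n\to\infty}\P\Big(G(N,p)\to\big(K_{r+1},\T(n,D)\big)\Big)=\begin{cases}1&\text{if }N\ge rn+(\log(r!)+\eps)/p,\\0&\text{if }N\le rn+(\log(r!)-\eps)/p\text{ and }p\le1/C.\end{cases}\]
\end{theorem}

For triangles we can follow the sharp threshold through $p=n^{-1/2}$ and almost down to $n^{-2/3}$. Let $\psi\in(0,1)$ and $t^*$ be defined by
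\begin{equation}\label{eq:psi}
\psi=1-e^{-np^2(1+\psi)}\qquad\text{and}\qquad t^*=\frac{\log2}{\psi p}.
\end{equation}
The root $\psi$ is unique by concavity. We have $t^*\sim(\log2)/p$ if $p\gg n^{-1/2}$, and $t^*\sim(\log 2)/(np^3)$ if $p\ll n^{-1/2}$. For $r=2$ we always have $t^*=\Theta(t)$.

\begin{theorem}\label{thm:triangle}
Let $r=2$ and $\eps>0$. If $p=o(1)$, $D\ge2$ and $d\ge D^4\log^{13}n$, then
\[\lim_{n\to\infty}\P\Big(G(N,p)\to\big(K_3,\T(n,D)\big)\Big)=\begin{cases}1&\text{if }N\ge2n+(1+\eps)t^*,\\0&\text{if }N\le2n+(1-\eps)t^*.\end{cases}\]
\end{theorem}

Both sharp results come from the following stability theorem. Given a colouring, a \emph{hole} is a family of $r+1$ disjoint vertex sets with no red edge between any two of them.

\begin{theorem}\label{thm:stab}
Let $r\ge2$ and $\eta>0$. Suppose that $D\ge2$, $d\ge D^4\log^{13}n$ and $rn\le N\le(r+o(1))n$. With high probability, every blue-red colouring of $G(N,p)$ has one of the following:
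\begin{enumerate}[a)]
\item a blue copy of $K_{r+1}$;
\item a red copy of every $T\in\T(n,D)$;
\item a hole $V_0,V_1,\dots,V_r$ with $|V_0|\ge N-rn-\eta t$ and $|V_i|\ge(1-\eta)n$ for all $i\in[r]$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:hole} below, this also shows that a surplus of $C(r)t$, with a constant independent of $D$, is enough whenever $d\ge D^4\log^{13}n$.

If a linear surplus is allowed, then our method handles much larger degrees and any fixed blue graph $H$. Let $d_H$ be the minimum of $n^{v(F)-1}p^{e(F)}$ over all $F\subseteq H$ with at least one edge. For $H=K_{r+1}$ this is $d$.

\begin{theorem}\label{thm:degree}
For every graph $H$ with $\chi(H)=r+1\ge2$ and every $\eps>0$, there is $C>0$ such that if $2\le D\le d_H/C$ and $N\ge(r+\eps)n$, then $G(N,p)\to(H,\T(n,D))$ with high probability.
\end{theorem}

For $H=K_{r+1}$ and $N=O(n)$, the bound in~\cite[Theorem~4.4]{AMP} requires $D=O(np^{(r+1)/2})$. Ours is optimal up to the constant when $p\ge n^{-2/(r+2)}$, because $G(N,p)$ then has maximum degree $O(d)$. The case $D=2$, which can also be deduced from~\cite{MPY}, answers~\cite[Problem~5.2]{Moreira} for every $H$.

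Two cases of the sharp threshold problem remain open. We do not obtain the constant when $r\ge3$ and $p=O(n^{-2/(r+2)})$, nor for triangles when $d<D^4\log^{13}n$. The exponents $4$ and $13$ have not been optimised.

Section~\ref{sec:overview} sketches the proofs. Section~\ref{sec:trees} develops the embedding tools, and Section~\ref{sec:random} contains the facts about $G(N,p)$ and the proof of Theorem~\ref{thm:order}. We introduce dense models and prove Theorem~\ref{thm:degree} in Section~\ref{sec:model}. Theorems~\ref{thm:stab}, \ref{thm:sharp} and~\ref{thm:triangle} are proved in Sections~\ref{sec:stab}, \ref{sec:sharp} and~\ref{sec:triangle}, respectively.

\section{Overview}\label{sec:overview}

\subsection{The proof of Theorem~\ref{thm:stab}}
The stability argument in~\cite{AMP} uses the sparse Erd\H{o}s--Simonovits theorem, which fails for $p\ll n^{-2/(r+2)}$. We instead approximate the complement of the red graph $R$ from inside by a union of a few complete bipartite graphs. There are so few such unions that Janson's inequality applies to all of them at once. The complement $M\supseteq R$ of this union therefore has few independent sets of size $r+1$. Moreover, degrees in $M$ translate into expansion in $R$. If $R$ misses a tree, these two facts force $M$ to be close to $r$ disjoint cliques.

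We then clean this structure until there are no red edges between the parts. Finally, we discard small sets whose red neighbourhoods are tiny. What remains of each part contains every tree that leaves about $\eta t$ vertices unused, so the discarded vertices account for almost all of the surplus.

\subsection{The proofs of Theorems~\ref{thm:sharp} and~\ref{thm:triangle}}
It remains to decide how large $V_0$ can be if no copy of $K_{r+1}$ meets all of $V_0,\dots,V_r$. For $p\gg n^{-2/(r+2)}$, each vertex of $V_0$ must have almost no neighbours in some $V_i$. The best strategy is then sequential. About $(\log r)/p$ vertices can avoid a $1/r$ fraction of the graph, another $\log(r-1)/p$ vertices can avoid a $1/(r-1)$ fraction of what is left, and so on. For triangles, we look at the edges that form a triangle with a vertex of $V_0$. The threshold is the point at which their giant component covers half of the vertices.

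\section{Trees in expanders}\label{sec:trees}

We write $\Gamma(X)$ for the set of vertices with a neighbour in $X$, and call these the neighbours of $X$. This set may meet $X$. A graph is \emph{$k$-joined} if there is an edge between any two disjoint sets of $k$ vertices.

Our basic tool is the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, in the online form that goes back to Feldman, Friedman and Pippenger~\cite{FFP} (see also~\cite{DKN}). Let $A$ and $P$ be vertex sets in a graph. In the \emph{game on $A$}, each vertex of $A$ is either free or owned by one of its neighbours in $P$, and initially all are free. In a move, the opponent either \emph{releases} an owned vertex, making it free, or makes a \emph{request} at some $v\in P$. We must answer a request by giving $v$ one of its free neighbours in $A$.

\begin{lemma}\label{lem:game}
Suppose that every $X\subseteq P$ satisfies $|\Gamma(X)\cap A|\ge D|X|$ if $|X|\le k$, and $|\Gamma(X)\cap A|\ge L+2Dk$ if $|X|=k$. Then we can answer all requests, provided that no vertex is ever required to own more than $D$ vertices and no more than $L$ vertices are required to be owned at once.
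\end{lemma}

\begin{proof}
Let $F$ be the set of free vertices, let $u(v)$ be the number of vertices owned by $v$, and put
\[f(X)=|\Gamma(X)\cap F|-\sum_{v\in X}(D-u(v)).\]
We maintain $f(X)\ge0$ for all $X\subseteq P$ with $|X|\le k$. This holds at the start, and a release does not decrease $f$.

Consider a request at $v$. Fewer than $L$ vertices are owned, so $f(X)>0$ whenever $k\le|X|\le2k$. Call $X$ \emph{tight} if $|X|<k$ and $f(X)=0$. As $f$ is submodular, the union of two tight sets has $f\le0$, and so it is tight. Let $X^*$ be the union of the tight sets not containing $v$. Since $f(X^*\cup\{v\})\ge0=f(X^*)$ and $u(v)<D$, the vertex $v$ has a free neighbour $y\notin\Gamma(X^*)$. Give $y$ to $v$. This leaves $f(X)$ unchanged if $v\in X$ or $X$ is tight, and lowers it by at most one otherwise.
\end{proof}

Trees are embedded by making one request for each child of each embedded vertex. The expansion of small sets will come from a standard deletion argument.

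\begin{lemma}\label{lem:clean}
Let $m\le k$ and $E\ge1$. If every $m$-subset of $A$ has more than $2(E+1)k$ neighbours in $A$, then there is $A'\subseteq A$ with $|A\setminus A'|<m$ such that $|\Gamma(X)\cap A'|\ge E|X|$ for all $X\subseteq A'$ with $|X|\le k$.
\end{lemma}

\begin{proof}
Let $Z\subseteq A$ be maximal subject to $|Z|\le2k$ and $|\Gamma(Z)\cap(A\setminus Z)|\le E|Z|$. Then $Z$ has at most $2(E+1)k$ neighbours in $A$, so $|Z|<m$. Take $A'=A\setminus Z$. A set $X$ violating the conclusion could be added to $Z$.
\end{proof}

\begin{definition}
Fix $D\ge2$. A vertex is \emph{attached} to a set $A$ if it has more than $D$ neighbours in $A$. A non-empty set $A$ is an \emph{$L$-host} if all its vertices are attached to it and the following holds. For every vertex $v$ attached to $A$ and every $v'\ne v$, each rooted tree with at most $L$ vertices and maximum degree at most $D$ has an embedding that maps the root to $v$ and the other vertices into $A\setminus\{v'\}$.
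\end{definition}

\begin{lemma}\label{lem:host}
If $|A|\ge k$ and every $k$-subset of $A$ has at least $L+8Dk$ neighbours in $A$, where $L\ge1$, then $A$ contains an $L$-host $A'$ with $|A\setminus A'|<k$.
\end{lemma}

\begin{proof}
Take $A'$ from Lemma~\ref{lem:clean} with $m=k$ and $E=2D+2$. Map the children of the root to distinct neighbours of $v$ in $A'\setminus\{v'\}$. Remove these vertices, $v$ and $v'$ from $A'$. At most $D+2$ vertices are removed, so Lemma~\ref{lem:game} applies to the game on the remaining set with $P=A'$. We use this game to embed the rest of the tree.
\end{proof}

Two hosts can share a tree through a vertex, as in~\cite{MPY}, or through an edge, as in~\cite{AMP}.

\begin{lemma}\label{lem:join}
Let $A_1$ and $A_2$ be disjoint, with $A_i$ an $L_i$-host. The graph contains every $T\in\T(n,D)$ in each of the following cases.
\begin{enumerate}[(i)]
\item Some vertex is attached to both hosts, and $L_1\ge n-a+1$ and $L_2\ge2a$ for some $a\in[n]$.
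\item There is an edge $v_1v_2$ with $v_i$ attached to $A_i$, and $L_1,L_2\ge n+1-n/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), root $T$ and take a lowest vertex $u$ with at least $a$ proper descendants. Each branch below $u$ has at most $a$ edges, so some of these branches form a subtree $T_2$ with between $a$ and $2a-1$ edges. The other edges form a subtree $T_1$ that meets $T_2$ only in $u$. Map $u$ to the given vertex and embed $T_i-u$ in $A_i$.

For (ii), take $u$ such that all components of $T-u$ have at most $(n+1)/2$ vertices. The edge from $u$ to the largest component splits $T$ into two trees with at least $n/D$ vertices each. Map this edge to $v_1v_2$ and embed the rest of the $i$th tree in $A_i\setminus\{v_{3-i}\}$.
\end{proof}

The main result of this section embeds trees with very few vertices to spare. It only asks that sets of size $m$ see a small fraction of the graph, which is what allows us to find sharp constants.

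\begin{theorem}\label{thm:embed}
Let $\gamma>0$ and let $h$ be sufficiently large in terms of $\gamma$. Let $D\ge2$ and $1\le m\le k$ satisfy $D^2k\log^6h\le h$. If $H$ is a $k$-joined graph on $h$ vertices in which every $m$-set has at least $\gamma h$ neighbours, then $H$ contains every tree $T$ with $|T|\le h-2(m-1)$ and $\Delta(T)\le D$.
\end{theorem}

The proof uses Krivelevich's dichotomy between leaves and bare paths~\cite{Kriv}. For trees with many leaves we place parents in a random set, as in~\cite[Theorem~3.4]{AMP}. For the other trees we follow the network method of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}, with a variant of their gadget. We need the following theorem of Bene\v{s}~\cite{Benes}. If $w=2^b$ with $b\ge1$, then there are perfect matchings $M_1,\dots,M_{2b-1}$ on $[w]$ such that every permutation of $[w]$ is a product $\sigma_{2b-1}\cdots\sigma_1$, where $\sigma_i$ swaps the ends of some edges of $M_i$ and fixes all other points.

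\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We may assume that $|T|=h-2(m-1)$. Lemma~\ref{lem:clean} gives a set $V'$ with $|V'|\ge|T|+m-1$ in which sets of size at most $k$ expand by the factor $\gamma h/(5k)$. From now on we work in $H[V']$, where every $m$-set has at least $\gamma h/2$ neighbours. Let $w=2^b$ satisfy $Dk\log^2h\le w<2Dk\log^2h$.

Call $A\subseteq V'$ \emph{rich} if every $X\subseteq V'$ with $|X|\le k$ has at least $2D|X|$ neighbours in $A$, and every $m$-set has at least $\gamma|A|/4$ neighbours in $A$. Let $A$ be a uniformly random set of a given size at least $w/2$. In each of the two conditions, the expected number of neighbours of $X$ in $A$ is at least twice the required number, and is $\Omega(|X|\log^2h)$. By Chernoff's bound for the hypergeometric distribution and a union bound, $A$ is rich with probability $1-o(1)$. Hence $V'$ can be partitioned into three or four rich sets of any prescribed sizes at least $w/2$.

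Since $H$ is $k$-joined, every $k$-set has at least $|A|-2k$ neighbours in $A$. So Lemma~\ref{lem:game} applies to the game on any rich set $A$ of size at least $w$, with $P=V'$, with $2D$ in place of $D$, and with $L=|A|-5Dk$.

\smallskip
\noindent\textbf{Case 1: $T$ has at least $Dw$ leaves.} Choose a set $\Lambda$ of $w$ leaves with distinct parents. Partition $V'$ into rich sets $W,Z,A$ with $|W|=w+5Dk$ and $|Z|=w-11Dk$, so that $|A|\ge|T|-2w+5Dk$. Play the games on $W$ and $A$ simultaneously to embed $T-\Lambda$, sending the $w$ parents to $W$ and all other vertices to $A$. The first vertex is obtained by a request at a vertex of $Z$.

Let $Q\subseteq W$ be the image of the parents, and let $Y\supseteq Z$ be the set of unused vertices. Then $|Y|\ge w+m-1$. We check Hall's condition for $X\subseteq Q$. If $|X|\le k$, it holds because $Z$ is rich. If $k<|X|\le w-k$, then $X$ has more than $|Y|-k\ge|X|$ neighbours in $Y$. If $|X|>w-k$, then $|W\setminus X|<6Dk<\gamma|W|/4$. In this case every $m$-subset of $Y$ has a neighbour in $X$, and so $X$ has at least $|Y|-m+1\ge w$ neighbours in $Y$. A matching of $Q$ into $Y$ completes the embedding.

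\smallskip
\noindent\textbf{Case 2: $T$ has fewer than $Dw$ leaves.} Put
\[j=\lceil\log_2k\rceil+2\qquad\text{and}\qquad q=4j+2+(2b-1)(2j^2-j)=O(\log^3h).\]
Fewer than $2Dw$ vertices of $T$ have degree other than two, and deleting them leaves fewer than $2Dw$ paths. As $Dwq=o(h)$, we find $w$ vertex-disjoint paths of length $q$ all of whose vertices have degree two in $T$. Let $T^*$ be obtained by replacing each of these paths by an edge.

Partition $V'$ into rich sets $W_1,W_2,Z,A$ with $|W_1|=|W_2|=w$ and $|Z|=w-11Dk$. The game on $A$ then has $L\ge|T|-3w+12k$. Use it to embed $T^*$, and let $x_i,y_i$ be the images of the ends of the $i$th path.

The game also lets us join two given vertices $u,v$ by a path of length $2j$ with new internal vertices, which we call an \emph{ear}. To do so, grow binary trees from $u$ and $v$, with fewer than $4k$ new vertices each, that have at least $k$ leaves at distance $j$ from $u$ and at distance $j-1$ from $v$, respectively. Some edge joins the two sets of leaves. Keep the resulting path and release the other new vertices.

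A \emph{switch} with inputs $u,v$ consists of two ears $ua_1\dots a_{2j-1}v$ and $ua_1'\dots a_{2j-1}'v$, together with an ear from $a_i$ to $a_i'$ for each $i\ne j$. Its outputs are $a_j$ and $a_j'$. Starting at $u$ and zigzagging through the ears numbered $1,\dots,j-1$, we arrive at $a_j$ or $a_j'$, and the first step determines which. The same is true from $v$. Thus either bijection from the inputs to the outputs is realised by two disjoint paths of length $2j^2-j$ that cover the switch.

Starting from the vertices of $W_2$, build $2b-1$ rounds of switches according to $M_1,\dots,M_{2b-1}$, using the outputs of each round as the inputs of the next. Join the $i$th final output to $y_i$ by an ear, and join $x_i$ to the $i$th vertex of $W_1$ by an ear. No vertex ever owns more than $\max\{D,4\}\le2D$ vertices. By the choice of $q$, the finished structure uses $|T|-3w$ vertices of $A$, and fewer than $8k$ further vertices are in use at any time. So all requests can be answered.

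At least $w$ vertices are unused. Let $Y\supseteq Z$ consist of exactly $w$ of them. We claim that there is a perfect matching between $W_i$ and $Y$ for $i=1,2$. Hall's condition for $X\subseteq W_i$ with $|X|\le w-k$ follows as in Case~1. If it failed for some larger $X$, then a set of $w-|X|+1\le k$ vertices of $Y$ would have at most $w-|X|$ neighbours in $W_i$. This is impossible because $W_i$ is rich.

The two matchings link $W_1$ to $W_2$ by paths of length two, according to some permutation. We set the switches to undo this permutation. This gives disjoint $x_i$--$y_i$ paths of length $q$, and hence a copy of $T$.
\end{proof}

\section{Facts about the random graph and proof of Theorem~\ref{thm:order}}\label{sec:random}

Let $\mathcal F$ be a family of $h$-subsets of the vertex set of $G(N,p)$, where $h\ge2$. Let $X$ count the members of $\mathcal F$ that span cliques, and put $\mu=\E X$ and $\Phi=\min_{2\le j\le h}N^{j-1}p^{\binom j2}$. Let $\overline\Delta$ be the expected number of ordered pairs of such cliques, equal or not, that share an edge. Then
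\begin{equation}\label{eq:var}
\operatorname{Var}X\le\overline\Delta\le\mu\sum_{j=2}^h\binom hjN^{h-j}p^{\binom h2-\binom j2}\le2^h\mu N^{h-1}p^{\binom h2}/\Phi.
\end{equation}
Janson's inequality $\P(X=0)\le\exp(-\mu^2/(2\overline\Delta))$ (see~\cite[Theorem~2.14]{JLR}) now gives
\begin{equation}\label{eq:janson}
\P(X=0)\le\exp\big(-2^{-h-1}|\mathcal F|N^{1-h}\Phi\big).
\end{equation}
The sequence $n^{j-1}p^{\binom j2}$ is log-concave in $j$, so $\Phi\ge d$ when $h=r+1$ and $N\ge n$.

By a \emph{biclique} we mean a complete bipartite graph between two disjoint vertex sets. We fix $K=2^{r+3}(r+1)^{r+1}$ for the rest of the paper.

\begin{lemma}\label{lem:bicliques}
Let $n\le N\le(r+1)n$. With high probability, the following holds for every $\ell\ge1$ and every colouring of $G(N,p)$ with no blue $K_{r+1}$. If $B\subseteq K_N$ is a union of at most $\ell$ bicliques and contains no red edge, then $B$ has fewer than $K\ell tn^r$ copies of $K_{r+1}$.
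\end{lemma}

\begin{proof}
There are at most $3^{\ell N}$ such unions. If one of them has at least $K\ell tn^r$ copies of $K_{r+1}$, then by~\eqref{eq:janson} the probability that none of these lies in $G(N,p)$ is at most $e^{-2\ell N}$. We conclude because $\sum_{\ell\ge1}(3/e^2)^{\ell N}=o(1)$.
\end{proof}

A complete $(r+1)$-partite graph is a union of $r$ bicliques. So, in the situation of Lemma~\ref{lem:bicliques}, every hole satisfies
\begin{equation}\label{eq:hole}
|V_0||V_1|\cdots|V_r|<rKtn^r.
\end{equation}

The next lemma is essentially~\cite[Lemma~5.8]{AMP}.

\begin{lemma}\label{lem:link}
For every $\eta>0$ there is $C$ such that the following holds with high probability if $p\ge Cn^{-2/(r+2)}$ and $rn\le N\le(r+1)n$. For each vertex $v$ of $G(N,p)$ and all disjoint sets $W_1,\dots,W_r$ of at least $\eta np$ neighbours of $v$, some copy of $K_r$ meets every $W_i$.
\end{lemma}

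\begin{proof}
With high probability all degrees lie between $np$ and $2Np$. Condition on the neighbourhood of $v$, of size $N'$ in this range, and apply~\eqref{eq:janson} inside it with $h=r$. For $C\ge1$ we have $\Phi\ge np^{(r+2)/2}\ge C$. A given choice of the sets thus fails with probability at most $e^{-cCN'}$, where $c=c(r,\eta)>0$. For large $C$ this beats the $(r+1)^{N'}$ choices of the sets and the $N$ choices of $v$.
\end{proof}

We also need the theorem of Montgomery, Pavez-Sign\'e and Yan, which we state for complete multipartite graphs.

\begin{theorem}[\cite{MPY}]\label{thm:MPY}
For all $r$ and $D$ there is $\beta>0$ such that the following holds for $1\le s\le a\le\beta n$. If $T\in\T(n,D)$, then every graph on $rn+s$ vertices either contains $T$ or has in its complement the complete $(r+1)$-partite graph $K_{s,a,\dots,a}$.
\end{theorem}

The Ramsey property is monotone in $N$, so in this and later proofs we may fix a convenient value of $N$. All our $0$-statements use the same colouring. We partition the vertices into sets $S,V_1,\dots,V_r$ of size at most $n$, and colour an edge red if and only if it lies inside a part. There is then no red tree with $n$ edges, and a blue $K_{r+1}$ must meet every part.

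\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $\beta\le1$ from Theorem~\ref{thm:MPY}, and put $a=\lfloor\beta n\rfloor$ and $s=\lceil rK(2/\beta)^rt\rceil$. Since $d\ge C$, we have $s\le\min\{a,Ct\}$ if $C$ is large. Let $N=rn+s$. If the red graph misses some $T\in\T(n,D)$, then Theorem~\ref{thm:MPY} gives a hole with parts of sizes $s,a,\dots,a$. This violates~\eqref{eq:hole} unless there is a blue $K_{r+1}$, which proves the $1$-statement.

For the $0$-statement we follow~\cite[Section~2]{Moreira}. Fix a set $S$ of size $\lfloor ct\rfloor$ and let $N=rn+|S|$. If $d=np$, then the number of neighbours of $S$ outside $S$ is binomial with mean at most $crn$. Otherwise, the number of copies of $K_{r+1}$ with exactly one vertex in $S$ has mean at most $cr^rn$, and has variance $O(n)$ by~\eqref{eq:var}. In either case, for small $c$, with high probability at most $n$ vertices outside $S$ lie in such copies. Put them all in $V_1$, and complete the partition with $|V_i|=n$ for all $i$. No copy of $K_{r+1}$ meets every part.
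\end{proof}

\section{Dense models and proof of Theorem~\ref{thm:degree}}\label{sec:model}

The following greedy construction is a one-sided relative of the weak regularity lemma of Frieze and Kannan~\cite{FK}. We use it in the way that graph containers are used, to reduce the size of a union bound.

\begin{lemma}\label{lem:model}
For every graph $R$ on $N$ vertices and every $\ell\ge1$, there is a graph $M\supseteq R$ on the same vertex set whose complement is a union of at most $\ell$ bicliques, and such that
\begin{equation}\label{eq:transfer}
|\Gamma_R(X)\cap A|\ge\min_{v\in X}\deg_M(v,A)-\frac{N^2}{\ell|X|}-|X|
\end{equation}
for all vertex sets $A$ and $X\ne\emptyset$.
\end{lemma}

\begin{proof}
Start with $M=K_N$. While some biclique contains no edge of $R$ and at least $N^2/\ell$ edges of $M$, delete its edges from $M$. This happens at most $\ell$ times. At the end, let $Y=A\setminus(X\cup\Gamma_R(X))$. Then $e_M(X,Y)<N^2/\ell$, so some $v\in X$ has fewer than $N^2/(\ell|X|)$ neighbours in $Y$ in the graph $M$. This gives~\eqref{eq:transfer}.
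\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume that $\eps<1$ and $N=\lceil(r+\eps)n\rceil$. Put $\delta=\eps/(4r)$, $x=\lfloor\delta n/(40D)\rfloor$ and $\ell=\lceil4N^2/(\delta nx)\rceil$. Since $D\le n/C$, we have $x\ge1$ and $\ell=O(D)$. Implicit constants here depend only on $H$ and $\eps$.

Suppose that the red graph $R$ misses some $T\in\T(n,D)$, and let $M$ be given by Lemma~\ref{lem:model}. No subgraph of $M$ has minimum degree at least $(1+\delta)n$, as otherwise~\eqref{eq:transfer} and Lemma~\ref{lem:host} with $k=x$ would give an $(n+1)$-host in $R$. By removing vertices of low degree one at a time, we see that every set $U$ with $|U|\ge\delta n$ contains at least $\delta n$ vertices $v$ with $\deg_M(v,U)\le(1+2\delta)n$. Choose $r+1$ vertices successively in this way, each time taking $U$ to be the set of common non-neighbours of the previous ones. This is possible because $N-r((1+2\delta)n+1)\ge\delta n$.

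It follows that the complement $B$ of $M$ contains $\Omega(n^{r+1})$ copies of $K_{r+1}$. By the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}, it therefore contains $\Omega(n^{v(H)})$ copies of $H$. For a fixed graph $B$ with this many copies, Janson's inequality has
\[\frac{\mu^2}{\overline\Delta}=\Omega\Big(\min_{F\subseteq H,\ e(F)\ge1}n^{v(F)}p^{e(F)}\Big)=\Omega(nd_H).\]
There are only $3^{\ell N}=e^{O(Dn)}$ candidates for $B$. So, if $C$ is large, then with high probability each of them shares a copy of $H$ with $G(N,p)$. As $B$ has no red edges, this copy is blue.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We may assume that $\eta<1$ and that the conclusion of Lemma~\ref{lem:bicliques} holds. The rest of the argument is deterministic. Consider a sequence of colourings, with $n\to\infty$, that have no blue $K_{r+1}$ and whose red graph $R$ misses some $T\in\T(n,D)$. We must find the required hole for all large $n$. Asymptotic notation refers to this sequence, and hosts and attachment always refer to $R$. Put
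\[K'=2^rrK,\qquad\ell=\lceil D\log n\rceil,\qquad x=\bigg\lceil\frac n{D\sqrt{\log n}}\bigg\rceil,\qquad k=\big\lceil\sqrt{K'tn}\,\big\rceil.\]
Since $d\ge D^4\log^{13}n$, we have
\begin{equation}\label{eq:params}
\frac{N^2}{\ell x}=o(n),\qquad x+\ell t+\ell k=o(n/D)\qquad\text{and}\qquad D^2k\log^6n=o(n).
\end{equation}
Let $M$ be the model of $R$ given by Lemma~\ref{lem:model}. By Lemma~\ref{lem:bicliques}, it has $O(\ell tn^r)=o(n^{r+1})$ independent sets of size $r+1$.

\subsection{The structure of the model}
Suppose that $M[A]$ has minimum degree $\Omega(n)$. By~\eqref{eq:transfer} and Lemma~\ref{lem:host}, deleting fewer than $x$ vertices from $A$ leaves a $(\delta(M[A])-o(n))$-host. As $T\not\subseteq R$, it follows that
\begin{equation}\label{eq:degenerate}
\delta(M[A])\le(1+o(1))n\qquad\text{for every non-empty set }A.
\end{equation}
Call $W$ a \emph{core} if $|W|=(1+o(1))n$ and $\delta(M[W])=(1-o(1))n$.

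\begin{claim}\label{cl:bridge}
Let $\alpha\in(0,1)$ be fixed. If $A_1$ is a core and $A_2$ is a disjoint set with $\delta(M[A_2])\ge\alpha n$, then fewer than $2x$ vertices have at least $\alpha n$ neighbours in $M$ in each of $A_1$ and $A_2$.
\end{claim}

\begin{proof}
Let $A_i'\subseteq A_i$ be the hosts just described. By~\eqref{eq:transfer}, any $x$ of the vertices in question have together at least $\alpha n-o(n)>Dx$ red neighbours in $A_i'$. So fewer than $x$ of them fail to be attached to $A_i'$. By Lemma~\ref{lem:join}(i) with $a=\lfloor\alpha n/3\rfloor$, no vertex is attached to both hosts.
\end{proof}

\begin{claim}\label{cl:isolated}
If $W$ is a core, then only $o(n^2)$ edges of $M$ leave $W$.
\end{claim}

\begin{proof}
Otherwise, along a subsequence, there is a set $Z$ of $\Omega(n)$ vertices outside $W$, each with $\Omega(n)$ neighbours in $W$. The graph $M[Z]$ has $o(n^{r+1})$ independent $(r+1)$-sets, so it has $\Omega(n^2)$ edges. Hence $\delta(M[A_2])=\Omega(n)$ for some $A_2\subseteq Z$. The vertices of $A_2$ contradict Claim~\ref{cl:bridge}.
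\end{proof}

\begin{claim}\label{cl:cores}
There are $r$ disjoint cores $W_1,\dots,W_r$.
\end{claim}

\begin{proof}
We first show, by induction on $j\in[r]$, that a set $U$ contains a core if $|U|\ge(j-o(1))n$ and $M[U]$ has $o(n^{j+1})$ independent $(j+1)$-sets. Let $U^*$ be obtained from $U$ by deleting $o(n)$ vertices so that each remaining vertex lies in $o(n^j)$ of these sets. If $j=1$, then $\delta(M[U^*])=|U^*|-o(n)$, so $U^*$ is a core by~\eqref{eq:degenerate}. If $j\ge2$, then by~\eqref{eq:degenerate} some $v\in U^*$ has at least $(j-1-o(1))n$ non-neighbours in $U^*$. They span $o(n^j)$ independent $j$-sets, and induction applies.

Now suppose that $W_1,\dots,W_i$ have been found, where $0\le i<r$, and let $U$ be the set of the other $(r-i+o(1))n$ vertices. Consider all unions of an independent $(r-i+1)$-set in $U$ with one vertex from each of $W_1,\dots,W_i$. By Claim~\ref{cl:isolated}, all but $o(n^{r+1})$ of them are independent. Thus $U$ has $o(n^{r-i+1})$ independent $(r-i+1)$-sets, and so it contains a core.
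\end{proof}

\subsection{Separating the parts}
The errors so far are $o(n)$, and we need to reduce them to $o(n/D)$. Let $U_i$ be the set of vertices that have, in $M$, at least $n/3$ neighbours in $W_i$ and fewer than $n/3$ in every other $W_j$.

By Claim~\ref{cl:bridge}, only $O(x)$ vertices have at least $n/3$ neighbours in two of the cores. By Claim~\ref{cl:isolated}, a vertex with fewer than $n/3$ neighbours in every core lies in $\Omega(n^r)$ independent $(r+1)$-sets, so there are $O(\ell t)$ such vertices. Hence the disjoint sets $U_i$ cover all but $o(n/D)$ vertices.

Let $X,Y\subseteq U_i$ be disjoint, with no red edge between them. Any $u\in X$ and $v\in Y$ have at least $(1/3-o(1))n$ common non-neighbours in $M$ in each $W_j$ with $j\ne i$. By Claim~\ref{cl:isolated}, adding the biclique between $X$ and $Y$ to the complement of $M$ therefore gives a graph with $\Omega(|X||Y|n^{r-1})$ copies of $K_{r+1}$. Lemma~\ref{lem:bicliques} yields $|X||Y|=O(\ell tn)=O(\ell k^2)$. So every $k$-subset of $U_i$ has at least $|U_i|-O(\ell k)$ red neighbours in $U_i$.

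By Lemma~\ref{lem:host} and~\eqref{eq:params}, each $U_i$ of size at least $n/2$ contains a $(|U_i|-o(n/D))$-host $H_i$ with $|U_i\setminus H_i|<k$. It follows that $|U_i|\le n+o(n/D)$ for all $i$. Since $N\ge rn$, we get $|U_i|=n+o(n/D)$ for all $i$. Thus every $H_i$ is defined and is an $(n-o(n/D))$-host.

Let $A_i\supseteq H_i$ be the set of vertices attached to $H_i$. By Lemma~\ref{lem:join}(ii), for $i\ne j$ no red edge has one end in $A_i$ and the other in $A_j$. In particular these sets are disjoint, since each vertex of $A_j$ has a red neighbour in $H_j$. So $|A_i|=(1+o(1))n$.

Let $S_0$ be the set of vertices in no $A_i$. A set of $\lceil K't\rceil$ vertices of $S_0$ would have $O(Dt)=o(n)$ red neighbours in each $H_i$, and this would give a hole violating~\eqref{eq:hole}. Hence
\begin{equation}\label{eq:S0}
|S_0|<K't\qquad\text{and}\qquad|\Gamma_R(S_0)\cap H_i|=o(n)\quad\text{for all }i\in[r].
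\end{equation}
Similarly, if $X,Y\subseteq A_i$ are disjoint and have no red edge between them, then they form a hole with the sets $H_j$, $j\ne i$. So~\eqref{eq:hole} gives
\begin{equation}\label{eq:product}
|X||Y|<K'tn/2.
\end{equation}
In particular, $R[A_i]$ is $k$-joined.

\subsection{Finding the hole}
Put $m=\lceil\eta t/(2r)\rceil$ and $J=\lceil K't/m\rceil$. Then $J\le J_0:=2rK'/\eta+1$. Let $\gamma=\eta/(4J_0)$. For each $i\in[r]$, start with $S_i=\emptyset$. While $A_i\setminus S_i$ contains an $m$-set with fewer than $\gamma n$ red neighbours in $A_i$, add this set to $S_i$. After $J$ steps we would have $K't\le|S_i|=O(t)$ and $|\Gamma_R(S_i)\cap A_i|\le\eta n/4$, contradicting~\eqref{eq:product}. So the process stops earlier, with
\[|S_i|=O(t)\qquad\text{and}\qquad|\Gamma_R(S_i)\cap A_i|\le\eta n/4.\]

By~\eqref{eq:params}, Theorem~\ref{thm:embed} applies to $R[A_i\setminus S_i]$ with $\gamma/2$ in place of $\gamma$. As this graph does not contain $T$, we have $|A_i\setminus S_i|\le n+2(m-1)$. Therefore $V_0=S_0\cup S_1\cup\dots\cup S_r$ satisfies
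\[|V_0|\ge N-rn-2r(m-1)\ge N-rn-\eta t.\]
Finally, let $V_i=H_i\setminus(S_i\cup\Gamma_R(S_0\cup S_i))$ for $i\in[r]$. By~\eqref{eq:S0} we have $|V_i|\ge(1-\eta)n$, and $V_0,\dots,V_r$ is a hole. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The constant $\log(r!)$ comes from the following inequality.

\begin{lemma}\label{lem:factorial}
If $q_1,\dots,q_r\in[0,1]$ satisfy $\prod_{i\in I}(1-q_i)\le1-|I|/r$ for every $I\subseteq[r]$, then $q_1\cdots q_r\ge1/r!$.
\end{lemma}

\begin{proof}
Assume that $q_1\le\dots\le q_r$. Taking $I=\{1\}$ and $I=[r]$ shows that $q_1>0$ and $q_r=1$. Let $k<r$ be the number of indices with $q_i<1$. For $i\le k$, put $u_i=\log(1-q_i)$ and $u_i^*=\log\frac{r-i}{r-i+1}$. The hypothesis for $I=[j]$ says that $\sum_{i\le j}(u_i^*-u_i)\ge0$ for all $j\le k$. The function $u\mapsto\log(1-e^u)$ is concave, and its tangent at $u_i$ gives
\[\log q_i+\log(r-i+1)\ge\frac{1-q_i}{q_i}\,(u_i^*-u_i).\]
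The coefficients $(1-q_i)/q_i$ are positive and non-increasing. By summation by parts, the right-hand sides have a non-negative sum. Hence $\prod_{i\le k}q_i\ge\prod_{i\le k}(r-i+1)^{-1}\ge1/r!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\eps<1$. For the $0$-statement, take disjoint sets $S_1,\dots,S_{r-1}$ with
\[|S_i|=\bigg\lfloor\frac{\log(r-i+1)-\eps/(2r)}p\bigg\rfloor.\]
Let $S$ be their union and let $N=rn+|S|$. If $p$ is small enough, then $|S|\ge(\log(r!)-\eps)/p$ and $(1-p)^{|S_i|}\ge e^{\eps/(4r)}/(r-i+1)$.

We choose $V_1,\dots,V_{r-1}$ in order, exposing the edges at $S_i$ in step $i$. At that point $(r-i+1)n$ vertices outside $S$ remain. By Chernoff's bound, with high probability at least $n$ of them have no neighbour in $S_i$, and we let $V_i$ consist of $n$ such vertices. The last $n$ vertices form $V_r$. No vertex of $S$ has neighbours in every $V_i$, so no copy of $K_{r+1}$ meets every part.

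For the $1$-statement, let $N=rn+\lceil(\log(r!)+\eps)/p\rceil$ and $s=\lceil(\log(r!)+\eps/2)/p\rceil$. By Lemma~\ref{lem:factorial} and compactness, there is $\xi>0$ such that, for all $q_1,\dots,q_r\in[0,1]$,
\begin{equation}\label{eq:compact}
\prod_{i\in I}(1-q_i)\le1-\frac{|I|}r+\xi\ \text{ for all }I\subseteq[r]\qquad\Longrightarrow\qquad\prod_{i=1}^rq_i>\frac{e^{-\eps/2}}{r!}.
\end{equation}
Choose $\eta$ small in terms of $r$, $\eps$ and $\xi$, and then take $C\ge1$ from Lemma~\ref{lem:link}.

Fix disjoint sets $S_1,\dots,S_r$ of total size $s$, and put $q_i=(1-p)^{|S_i|}$. For $I\subseteq[r]$, the number of other vertices that have a neighbour in $S_i$ for every $i\in I$ is binomial, with parameters $N-s$ and $\prod_{i\in I}(1-q_i)$. There are at most $(rN)^s=e^{o(n)}$ choices of the sets. So, with high probability, this number is at least
\begin{equation}\label{eq:common}
\Big(\prod_{i\in I}(1-q_i)-\eta\Big)N
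\end{equation}
for all choices of the sets and of $I$.

Suppose that some colouring has no blue $K_{r+1}$ and misses some $T\in\T(n,D)$ in red. Here $t=1/p$, so Theorem~\ref{thm:stab} gives a hole with $|V_0|=s$ and $|V_i|\ge(1-\eta)n$ for $i\in[r]$. No copy of $K_{r+1}$ in $G(N,p)$ meets all its parts. By Lemma~\ref{lem:link}, each $v\in V_0$ therefore has fewer than $\eta np$ neighbours in some $V_i$. Partition $V_0$ into $S_1,\dots,S_r$ accordingly.

All but $\eta nps=O(\eta n)$ vertices of $V_i$ have no neighbour in $S_i$. Thus, for each $I$, at least $(|I|-O(\eta))n$ vertices have no neighbour in at least one of the sets $S_i$ with $i\in I$. Comparing with~\eqref{eq:common}, we get $\prod_{i\in I}(1-q_i)\le1-|I|/r+O(\eta)$. On the other hand, $\prod_iq_i=(1-p)^s\le e^{-\eps/2}/r!$. This contradicts~\eqref{eq:compact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

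By passing to subsequences, we may assume that $np^2\to a\in[0,\infty]$. If $a=\infty$, then $\psi\to1$ and Theorem~\ref{thm:sharp} applies. So we assume that $a<\infty$. For a vertex set $S$, let $L_S$ be the graph on the vertices outside $S$ formed by the edges of $G(N,p)$ that lie in a triangle with a vertex of $S$.

\begin{lemma}\label{lem:local}
Let $N=(2+o(1))n$, and let $S$ be a fixed set of $s=(\kappa+o(1))t^*$ vertices, where $\kappa>0$ is constant. There is a branching process $\mathcal X$ with the following properties.
\begin{enumerate}[(i)]
\item For fixed $k$, the first $k$ steps of the breadth first searches in $L_S$ from two fixed vertices can be coupled with two independent copies of $\mathcal X$, so that they agree with probability $1-o(1)$.
\item The survival probability $\theta$ of $\mathcal X$ satisfies $\theta>1/2$ if $\kappa>1$, and $\theta<1/2$ if $\kappa<1$.
\end{enumerate}
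\end{lemma}

\begin{proof}
Put $c=sp$ and $\lambda=Np^2$. Then $\lambda$ and $c\lambda$ are bounded, and $cp=o(1)$. To process a vertex $w$, we expose its neighbourhood $A_w$ in $S$, its neighbourhood $B_w$ outside $S$, and then the pairs between $A_w$ and $B_w$. The bounds below hold in probability.

We have $|A_w|=O(1+c)$ and $|B_w|=(1+o(1))Np$. So a bounded number of steps finds $O(1)$ vertices of $L_S$ and touches $O(np)=o(n)$ vertices outside $S$. A touched vertex that has not been found has no exposed edge to $S$. Hence the expected number of neighbours of $w$ in $L_S$ among previously touched vertices, other than its parent, is $O(p+np\cdot p\cdot(1+c)p)=o(1)$. The probability that some new vertex of $B_w$ has two neighbours in $A_w$ is $O(np(1+c)^2p^2)=o(1)$. We may ignore both events.

When we come to process a vertex $w$ other than a root, $O(1+c)$ of its pairs to $S$ have been exposed, and exactly one of these is an edge. Thus, up to $o(1)$ in total variation, $|A_w|$ has distribution $1+\operatorname{Po}(c)$, or $\operatorname{Po}(c)$ for a root. Given $|A_w|$, the number of children has distribution $\operatorname{Po}(\lambda|A_w|)$, with the same error. All of this holds conditionally on the earlier steps. Letting $n\to\infty$ defines $\mathcal X$ and proves (i).

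If $a=0$, then $c\to\infty$ and $c\lambda\to2\kappa\log2$. So $\mathcal X$ has offspring distribution $\operatorname{Po}(2\kappa\log2)$, and $\theta$ is the largest solution of $\theta=1-2^{-2\kappa\theta}$. This gives (ii).

If $a>0$, then in the limit $\lambda=2a$ and $c=\kappa(\log2)/\psi$, where $\psi=1-e^{-a(1+\psi)}$. Write $y(\rho)=1-e^{-\lambda\rho}$. The probability $\rho$ that a non-root vertex has infinitely many descendants is the largest fixed point of the concave function
\[f(\rho)=1-(1-y(\rho))e^{-cy(\rho)},\]
and $\theta=1-e^{-cy(\rho)}$. At $\rho_0=(1+\psi)/2$ we have $y(\rho_0)=\psi$ and $f(\rho_0)=1-(1-\psi)2^{-\kappa}$. If $\kappa>1$, then $f(\rho_0)>\rho_0$, so $\rho>\rho_0$ and $\theta>1-2^{-\kappa}>1/2$. If $\kappa<1$, then all these inequalities are reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Assume that $\eps<1$. For the $0$-statement, let $\kappa=1-\eps/2$ and fix $k$ with $\P(|\mathcal X|\ge k)<1/2$. Take $s=\lceil\kappa t^*\rceil$ and $N=2n+s-k\ge2n+(1-\eps)t^*$. By Lemma~\ref{lem:local} and Chebyshev's inequality, with high probability fewer than $n$ vertices lie in components of $L_S$ of order at least $k$. Put these in $V_1$, and add further components until $n-k<|V_1|\le n$. The other vertices outside $S$ form a set $V_2$ with $|V_2|<n$, and no triangle meets all of $S$, $V_1$ and $V_2$.

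For the $1$-statement, let $N=2n+\lceil(1+\eps)t^*\rceil$ and $s=\lceil(1+\eps/2)t^*\rceil$. We use sprinkling. Take independent graphs $G_1=G(N,(1-\delta)p)$ and $G_2=G(N,\delta p)$, coupled so that $G_1\cup G_2\subseteq G(N,p)$. By~\eqref{eq:psi}, if the constant $\delta>0$ is small enough, then Lemma~\ref{lem:local} applies to $G_1$ with some $\kappa>1$. From now on $L_S$ is defined using $G_1$. Put $\gamma=(\theta-1/2)/6>0$, and let $k$ be large in terms of $\gamma$ and $\delta$.

\begin{claim}\label{cl:pieces}
There is a constant $k'$ such that, with high probability, for every $s$-set $S$ the graph $L_S$ has disjoint connected subgraphs, each of order between $k$ and $k'$, that cover at least $(1/2+4\gamma)N$ vertices.
\end{claim}

\begin{proof}
Fix $S$. By Lemma~\ref{lem:local}, there is a constant $\Delta$ such that each vertex lies, with probability at least $\theta-\gamma/2$, in a connected set of $k$ vertices whose degrees in $L_S$ are at most $\Delta$. A connected graph with at least $k$ vertices and maximum degree at most $\Delta$ splits into connected pieces of order between $k$ and $k'=(\Delta+1)k$. Indeed, we can repeatedly cut a minimal branch with at least $k$ vertices from a rooted spanning tree, and add the final remainder to the last piece.

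Let $Y$ be the largest number of vertices of $L_S$ covered by disjoint pieces of this kind. Then $\E Y\ge(\theta-\gamma)N$. Expose the vertices outside $S$ one at a time, each with its edges to $S$ and to the earlier vertices. Changing the outcome at one vertex only affects the edges of $L_S$ at that vertex, so it changes $Y$ by at most $k'$. McDiarmid's bounded differences inequality~\cite{McD} gives
\[\P\big(Y<(\theta-2\gamma)N\big)\le\exp(-2\gamma^2N/k'^2).\]
As $s=o(N)$, there are only $e^{o(N)}$ choices of $S$.
\end{proof}

Condition on $G_1$, and fix such a family of pieces for each $S$. Let $A$ and $B$ be disjoint unions of pieces, each of size at least $\gamma N$. Since $s=\Theta(t)$, it follows from~\eqref{eq:janson} that $G_2$ has a triangle meeting $S$, $A$ and $B$ with probability at least $1-e^{-c_0N}$, where $c_0>0$ does not depend on $k$. There are at most $e^{o(N)}3^{N/k}$ choices of $(S,A,B)$. So, by the choice of $k$, with high probability such a triangle exists for all of them.

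Now choose $\eta$ small in terms of $\eps$, $\gamma$ and $k'$. Suppose that some colouring of $G(N,p)$ has no blue triangle and misses some $T\in\T(n,D)$ in red. Theorem~\ref{thm:stab} gives a hole $S,V_1,V_2$ with $|S|=s$ and $|V_1|,|V_2|\ge(1-\eta)n$. No triangle meets all three sets, so $L_S$ has no edge between $V_1$ and $V_2$.

The pieces not contained in $V_1\cup V_2$ cover at most $k'(2\eta n+o(n))\le\gamma N$ vertices, and every other piece lies inside $V_1$ or inside $V_2$. Since $|V_i|\le(1/2+\gamma)N$, Claim~\ref{cl:pieces} shows that each $V_i$ contains pieces covering at least $2\gamma N$ vertices. Hence $G_2$ has a triangle meeting $S$, $V_1$ and $V_2$, which is a contradiction.
\end{proof}

\end{document}
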